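\documentclass[10pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\colim}{\operatorname*{colim}}
\newenvironment{pf}[1][Proof]{\noindent\textit{#1:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Affine stacks over a field: a short proof of To\"en's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Keywords}: Affine stacks, unipotent group schemes, homology
localization, schematic homotopy types. \\

\textbf{MSC}: 14F35, 14A20, 55P60 \\

\begin{abstract}
B.~To\"en proved that a pointed connected stack over a field is affine if and
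only if its homotopy sheaves are unipotent group schemes, and that the spectrum
of an augmented cosimplicial algebra with $H^{0}=k$ is connected. We derive all
of this from one countable tower, obtained by repeatedly killing relative
cohomology classes. The argument is the same in every characteristic and needs
no classification of commutative unipotent groups.

A variant of the tower constructs the schematization of a space and
characterizes schematic homotopy types.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

This note gives a short proof of the main structure theorem of To\"en's
\emph{Champs affines} \cite{T1}. It contains two things.

\begin{itemize}
\item The characterization of pointed connected affine stacks by their homotopy
sheaves, over any field and with no hypothesis of finiteness or truncation.
\item As an application of the method, the corresponding results on schematic
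homotopy types. The first part does not depend on these.
\end{itemize}

\begin{center} \textit{Affine stacks over a field} \end{center}

An affine stack is the derived spectrum of a cosimplicial algebra. The following
statement combines Theorems 2.4.1 and 2.4.5 of \cite{T1}.

\begin{thm}[To\"en]\label{main}
For a pointed stack $F$ over a field $k$, the following are equivalent.
\begin{enumerate}
\item $F$ is affine and $H^{0}(F,\Ga)=k$.
\item $F$ is affine and connected.
\item $F$ is connected, and $\pi_{n}F$ is a unipotent affine group scheme for
every $n\geq 1$.
\end{enumerate}
\end{thm}

Call $F$ \emph{unipotent} if it satisfies (3). The original proof of
$(3)\Rightarrow(2)$ first bounds the cohomological dimension of unipotent
groups, in order to make the Postnikov tower converge. It then decomposes each
stage by means of the Verschiebung, resolutions by linear representations, and
central series. The original proof of $(1)\Rightarrow(3)$ uses that result and
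builds a Postnikov tower by a double induction, which involves modules over the
Frobenius ring $k[\mathbf{F}]$ and the Eilenberg--Moore spectral sequence.

\begin{center} \textit{The method} \end{center}

We use none of these tools, and we never decompose $F$. Starting from $X_{0}=*$,
we let $X_{i+1}$ be the base component of the fibre of the map
$$X_{i}\longrightarrow \prod_{n\geq 1}\ \prod_{H^{n}(X_{i},F)}K(\Ga,n)$$
given by all the relative cohomology classes at once. The limit $X$ of this
tower is both affine and unipotent, and $F\to X$ is an isomorphism on cohomology
(Prop.~\ref{tower}). If $F$ is affine, this map is an equivalence for formal
reasons. If $F$ is unipotent, it is an equivalence by the relative Hurewicz
theorem (Prop.~\ref{white}).

Two observations make this work. Passing to the base component preserves
affineness, because the $\pi_{0}$ being removed is a quotient of a power of
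$\Ga$. And the limit stays connected whatever the transition maps are, because
$\lim^{1}$ vanishes on every tower of affine group schemes over a field. So the
tower need not be minimal, and its homotopy sheaves need not stabilize.

\begin{center} \textit{Schematic homotopy types} \end{center}

Allowing twisted coefficients gives Theorems 3.2.4, 3.2.9(1) and 3.3.4 of
\cite{T1}. The definitions are recalled in \S 3.

\begin{thm}[To\"en; Katzarkov--Pantev--To\"en]\label{sch}
\begin{enumerate}
\item A pointed connected stack $F$ is a schematic homotopy type if and only if
$\pi_{1}F$ is an affine group scheme and $\pi_{n}F$ is a unipotent affine group
scheme for every $n\geq 2$.
\item Every small pointed connected simplicial set has a schematization.
\end{enumerate}
\end{thm}

\begin{center} \textit{Relations with other works} \end{center}

Only the proofs are offered as new, and their ingredients have precedents. The
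tower is an algebro-geometric version of the homology localization tower of Dror
and Dwyer \cite{DD}. Theirs is transfinite, whereas ours stops at $\omega$,
since cohomology turns limits of towers of affine stacks into colimits.
To\"en's proof of \cite[Thm.~2.4.5]{T1} also kills cohomology classes, one
degree at a time as in a minimal model. Proposition \ref{white} is the analogue
of Dror's Whitehead theorem for nilpotent spaces \cite{Dr}, which builds on work
of Stallings and Quillen. Lemma \ref{char} is a standard fact about unipotent
groups. Lemma \ref{lim} is a direct substitute for the Milnor sequences of
Mondal and Reinecke \cite{MR1}; see also \cite[App.~A]{T2}. The unipotent
homotopy groups of stacks are studied at length in \cite{MR2}.

In characteristic zero the theorem is also treated by Lurie \cite[\S 4.4]{Lu2}.
Mathew and Mondal \cite{MM} rework the theory of affine stacks using derived
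rings and coconnective faithful flatness, neither of which is needed here. Their
\S 4.4 generalizes a result of To\"en and Lurie. I was not able to consult that
section, so I make no detailed comparison with it. The ``only if'' part of
Theorem \ref{sch}(1) is stated in \cite{T1} and proved in \cite{KPT}, using a
model category of cosimplicial Hopf algebras.

From \cite{T1} we take only the definitions, including the model structure on
cosimplicial algebras that is needed to state the theorem. The formal properties
of $\Spec$, also due to To\"en, are reproved in \S 1.2.

\bigskip

\noindent\textsf{Notations and conventions:} Fix universes
$\mathbb{N}\in\mathbb{U}\in\mathbb{V}$ and a field $k\in\mathbb{U}$.
\emph{Small} means equivalent to an object of $\mathbb{U}$. Affine schemes and
affine group schemes are small and defined over $k$, but need not be of finite
type. A \emph{stack} is a presheaf of $\mathbb{V}$-simplicial sets on affine
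schemes that satisfies fpqc hyperdescent. Limits, colimits, fibres and cofibres
$X/F$ of stacks or of cosimplicial algebras are homotopical, and $\pi_{n}$
denotes a homotopy \emph{sheaf}. For $X$ pointed, the \emph{base component}
$X^{0}$ is the fibre of $X\to\pi_{0}X$.

\section{Recollections}

This section collects the general facts that we use.

\subsection{Stacks}

Stacks form a hypercomplete $\infty$-topos, so the following hold
\cite[\S\S 6.1, 6.2.3, 7.2.2]{Lu1}. Colimits commute with base change. The
target of a covering is the colimit of its \v{C}ech nerve. A pointed connected
stack $X$ is the colimit of the bar construction $[m]\mapsto(\Omega X)^{m}$. If
$C$ is pointed with $\pi_{i}C=*$ for $i\leq n$, and $V$ is an abelian sheaf, then
\begin{equation}\label{EM}
\pi_{0}\Map_{*}(C,K(V,n+1))=\Hom(\pi_{n+1}C,V).
\end{equation}

The site has finite limits and finite covering families, so its topos has enough
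points by Deligne's theorem \cite[VI, 9.0]{SGA4}. Stalks commute with homotopy
sheaves, fibre products and colimits. Two classical facts about spaces therefore
carry over to stacks.

\begin{itemize}
\item[(MV)] (Mayer--Vietoris.) For a pointed fibre product $P=X\times_{Z}Y$ and
$n\geq1$ there is an exact sequence
$$\pi_{n+1}X\times\pi_{n+1}Y\to\pi_{n+1}Z\to\pi_{n}P\to
\pi_{n}X\times_{\pi_{n}Z}\pi_{n}Y\to 1.$$
If $X$, $Y$, $Z$ are connected, then $\pi_{0}P$ is the sheaf of double cosets
$\pi_{1}X\backslash\pi_{1}Z/\pi_{1}Y$.

\item[(H)] (Van Kampen and Hurewicz \cite[Thms.~1.20, 4.32, 4.37]{Ha}.) Let
$F\to X$ be a map of pointed connected stacks whose fibre $Z$ has $\pi_{i}Z=*$
for $i<n$. Then $\pi_{i}(X/F)=*$ for $i\leq n$. If $n=0$, then $\pi_{1}(X/F)$ is
the quotient of $\pi_{1}X$ by the normal subgroup generated by the image of
$\pi_{1}F$. If $n\geq 1$, then $\pi_{n+1}(X/F)$ is the largest quotient of
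$\pi_{n}Z$ on which $\pi_{1}F$ acts trivially.
\end{itemize}

We write $H^{n}(F)=\pi_{0}\Map(F,K(\Ga,n))$. For a map $F\to X$ we write
$H^{n}(X,F)=\pi_{0}\Map_{*}(X/F,K(\Ga,n))$. These groups fit into the usual long
exact sequence. If $F$ is connected, then $H^{0}(F)=k$.

\subsection{Affine stacks}

Cosimplicial commutative $k$-algebras form a simplicial model category, with
quasi-isomorphisms as equivalences and surjections as fibrations, and its
factorizations preserve smallness. Put $(\Spec A)(R)=\Map(A,R)$, the derived
mapping space. This is a stack, since $R\simeq\lim R^{\bullet}$ for every fpqc
hypercovering, by flat descent. A stack is \emph{affine} if it is equivalent to
$\Spec A$ with $A$ small.

If $A$ is small and cofibrant, then $\Spec A$ is represented by the simplicial
scheme $[m]\mapsto\Spec A^{m}$. Hence
\begin{equation}\label{pres}
\Spec A\simeq\colim_{[m]}\Spec A^{m}.
\end{equation}
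Constant cosimplicial algebras are cofibrant, so affine schemes are affine
stacks. So is $K(\Ga,n)$, the spectrum of the free algebra on one cocycle of
degree $n$.

\begin{lem}\label{formal}
\begin{enumerate}
\item For $A$ small, $H^{*}(\Spec A)=H^{*}(A)$. A map of affine stacks that is
bijective on $H^{*}$ is an equivalence.
\item Small limits of affine stacks are affine. For a tower of affine stacks,
$H^{*}(\lim X_{i})=\colim H^{*}(X_{i})$.
\end{enumerate}
\end{lem}

\begin{pf}
Put $\OO(F)=\lim_{\Spec R\to F}R$. Then $\Map(F,\Spec A)=\Map(A,\OO(F))$. Thus
$\OO$ and $\Spec$ both turn colimits into limits, and $H^{*}(F)=H^{*}(\OO(F))$.
For $A$ small and cofibrant, (\ref{pres}) gives
$\OO(\Spec A)\simeq\lim_{[m]}A^{m}\simeq A$. So $\Spec$ is an anti-equivalence
from small algebras to affine stacks, with inverse $\OO$. Both assertions
follow, since the cohomology of algebras commutes with filtered colimits.
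\end{pf}

\subsection{Unipotent group schemes}

An affine group scheme is \emph{unipotent} if each of its nonzero
representations has a nonzero fixed vector. We use the following basic facts
\cite[III \S3 no.~7, IV \S2 no.~2]{DG}. Among fpqc sheaves of groups, affine
group schemes are stable under small limits, images (which are closed
subgroups), quotients by closed normal subgroups, and extensions. The same is
true of unipotent ones. An affine group scheme is the limit of its quotients of
finite type, and a representation is the union of its finite-dimensional
subrepresentations.

\begin{lem}\label{char}
If $H$ is a proper closed subgroup of a unipotent group scheme $U$, then some
nonzero homomorphism $U\to\Ga$ vanishes on $H$.
\end{lem}

\begin{pf}
Let $U\times U$ act on $\OO(U)$ by left and right translations. Among the
finite-dimensional subrepresentations that contain $k$ and a nonzero function
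$\varphi$ vanishing on $H$, choose $W$ of least dimension. Then $W\neq k$. A
fixed vector in the dual of $W/k$ gives a stable hyperplane $W'\supset k$ such
that the action on $W/W'$ is trivial. By minimality, $W'$ injects into $\OO(H)$.

Let $R$ be a $k$-algebra, $h\in H(R)$ and $u\in U(R)$. The function
$x\mapsto\varphi(hx)-\varphi(x)$ lies in $W'\otimes R$ and vanishes on $H_{R}$,
so it is zero. Consequently $x\mapsto\varphi(xu)-\varphi(x)-\varphi(u)$ vanishes
on $H_{R}$. It also lies in $W'\otimes R$, so it is zero too. Thus $\varphi$ is a
homomorphism.
\end{pf}

\section{Affine stacks over a field}

This section proves Theorem \ref{main}. After two lemmas we construct the tower,
and then we compare its limit with $F$.

\subsection{Unipotent stacks}

\begin{df}
\emph{A pointed stack is \emph{unipotent} if it is connected and its homotopy
sheaves $\pi_{n}$, $n\geq1$, are unipotent group schemes.}
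\end{df}

\begin{lem}\label{lim}
\begin{enumerate}
\item For all $n\geq0$, $\pi_{n}$ commutes with small products of pointed
stacks. In particular a small product of unipotent stacks is unipotent.
\item If $X^{0}$, $Y^{0}$, $Z^{0}$ are unipotent, so is $(X\times_{Z}Y)^{0}$.
\item The limit of a tower $\dots\to X_{1}\to X_{0}$ of unipotent stacks is
unipotent.
\end{enumerate}
\end{lem}

\begin{pf}
(1) The tensor product of a small family of faithfully flat $R$-algebras is
faithfully flat. So a small family of coverings of $\Spec R$ has a common
refinement. A section of $\prod\pi_{0}X_{j}$ lifts locally to each $X_{j}$,
hence locally to $\prod X_{j}$. Likewise, two sections of $\prod X_{j}$ that are
locally homotopic in each factor are locally homotopic. This proves the case
$n=0$, and we apply it to the stacks $\Omega^{n}X_{j}$.

(2) This follows from (MV) and the stability properties of \S1.3.

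(3) Put $P=\prod X_{i}$. Then $\lim X_{i}=P\times_{P\times P}P$, the two maps
being the diagonal and $(\mathrm{id},\mathrm{shift})$. By (1) and (2) it remains
to see that this stack is connected. Write $G_{i}=\pi_{1}X_{i}$, with transition
maps $t$. By the description of $\pi_{0}$ in (MV), it suffices to show that
$$\theta:\prod G_{i}\longrightarrow\prod G_{i},\qquad
(g_{i})\longmapsto\bigl(g_{i}^{-1}\,t(g_{i+1})\bigr)$$
is an epimorphism of sheaves. It is the limit of the maps
$\theta_{m}:G_{0}\times\dots\times G_{m+1}\to G_{0}\times\dots\times G_{m}$
given by the same formula. Solving for $g_{m},\dots,g_{0}$ in turn shows that
$(\theta_{m},\mathrm{pr}_{m+1})$ is an isomorphism of schemes. So $\theta_{m}$
is isomorphic to a projection with fibre $G_{m+1}$, and is faithfully flat
because $k$ is a field. A filtered colimit of faithfully flat ring maps is
faithfully flat, so $\theta$ is a covering.
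\end{pf}

The next lemma only serves to keep the construction inside $\mathbb{U}$. Let
$\mathcal{C}$ be the class of stacks generated by the affine schemes under small
colimits. It is stable under finite products, since these commute with colimits
in each variable. If $Y\in\mathcal{C}$ and the stack $T$ has small values
$T(R)$, then $\Map(Y,T)$ is small.

\begin{lem}\label{size}
If $F$ is unipotent, all its truncations $\tau_{\leq n}F$ lie in $\mathcal{C}$.
In particular the groups $H^{n}(F)=H^{n}(\tau_{\leq n}F)$ are small.
\end{lem}

\begin{pf}
We may assume $F$ is $n$-truncated, and we argue by induction on $n$, the case
$n=0$ being trivial. By induction $(\Omega F)^{0}\in\mathcal{C}$. The map from
$\Omega F$ to the affine scheme $G=\pi_{1}F$ has a section over some affine
covering of $G$. Let $S_{\bullet}$ be the \v{C}ech nerve of this covering.
Translation by the section gives
$\Omega F\times_{G}S_{m}\simeq(\Omega F)^{0}\times S_{m}\in\mathcal{C}$. Hence
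$\Omega F=\colim(\Omega F\times_{G}S_{m})$ lies in $\mathcal{C}$, and so does
$F=\colim(\Omega F)^{m}$.
\end{pf}

\subsection{The tower}

\begin{prop}\label{tower}
Let $F$ be a pointed stack with $H^{0}(F)=k$ and all $H^{n}(F)$ small. There is
a pointed map $F\to X$, bijective on $H^{*}$, with $X$ affine and unipotent.
\end{prop}

\begin{pf}
We construct compatible pointed maps from $F$ to a tower of affine unipotent
stacks $X_{i}$, such that each map $H^{*}(X_{i},F)\to H^{*}(X_{i+1},F)$ is zero.
Put $X_{0}=*$, and suppose that $F\to X_{i}$ is given. By the long exact
sequence, the groups $H^{n}(X_{i},F)$ are small and $H^{0}(X_{i},F)=0$. Choosing
a representative of every class gives a pointed map
$$X_{i}/F\longrightarrow K:=\prod_{n\geq1}\ \prod_{H^{n}(X_{i},F)}K(\Ga,n).$$
The stack $K$ is affine and unipotent, by Lemmas \ref{formal}(2) and
\ref{lim}(1). Let $Y$ be the fibre of $X_{i}\to K$, which is affine. The given
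null-homotopy of $F\to K$ lifts $F\to X_{i}$ to a pointed map $F\to Y$. This
null-homotopy extends over $Y$, so the composite $Y/F\to X_{i}/F\to K$ is null.
In other words, $H^{*}(X_{i},F)\to H^{*}(Y,F)$ is zero.

Put $X_{i+1}=Y^{0}$, which is unipotent by Lemma \ref{lim}(2). Since $\pi_{1}K$
is commutative,
$$Q:=\pi_{0}Y=\operatorname{coker}(\pi_{1}X_{i}\to\pi_{1}K)$$
is an affine scheme. Therefore $X_{i+1}=Y\times_{Q}*$ is affine. The pointed map
$F\to Q$ corresponds to an algebra map $\OO(Q)\to H^{0}(F)=k$, so it is
constant. Thus $F\to Y$ factors through $X_{i+1}$, which completes the inductive
step.

The stack $X=\lim X_{i}$ is affine and unipotent, by Lemmas \ref{formal}(2) and
\ref{lim}(3). As $\colim H^{*}(X_{i},F)=0$, the long exact sequences give
$H^{*}(X)=\colim H^{*}(X_{i})\simeq H^{*}(F)$.
\end{pf}

\subsection{A Whitehead theorem}

\begin{prop}\label{white}
A pointed map $f:F\to X$ of unipotent stacks that is bijective on $H^{*}$ is an
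equivalence.
\end{prop}

\begin{pf}
Suppose not. Let $Z$ be the fibre of $f$, and let $n\geq0$ be least with
$\pi_{n}Z\neq*$. By (H) and (\ref{EM}),
$$\Hom(\pi_{n+1}(X/F),\Ga)=H^{n+1}(X,F)=0.$$
We contradict this using Lemma \ref{char} and the description of
$\pi_{n+1}(X/F)$ in (H).

If $n=0$, the image of $\pi_{1}F$ is a proper closed subgroup of $\pi_{1}X$. So
some nonzero homomorphism $\pi_{1}X\to\Ga$ kills it, and this homomorphism
factors through $\pi_{1}(X/F)$.

If $n\geq1$, then $\pi_{n}Z$ is unipotent by Lemma \ref{lim}(2), hence so is
$U=\pi_{n}Z\rtimes\pi_{1}F$. Some nonzero homomorphism $U\to\Ga$ kills the
proper subgroup $\pi_{1}F$. Its restriction to $\pi_{n}Z$ is nonzero and
$\pi_{1}F$-invariant, so it factors through $\pi_{n+1}(X/F)$.
\end{pf}

\subsection{Proof of the main theorem}

\begin{pf}[Proof of Theorem \ref{main}]
Suppose $F$ satisfies (1) or (3). Then $H^{0}(F)=k$, and $H^{*}(F)$ is small by
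Lemma \ref{formal}(1) or Lemma \ref{size} respectively. Let $F\to X$ be given by
Proposition \ref{tower}. It is an equivalence, by Lemma \ref{formal}(1) in the
first case and by Proposition \ref{white} in the second. So $F$ is affine and
unipotent, and all three conditions hold. Finally, (2) implies (1) trivially.
\end{pf}

\section{Schematic homotopy types}

We now adapt the two propositions to twisted coefficients and prove Theorem
\ref{sch}.

\subsection{Definitions}

Let $\mathcal{K}$ be the small set of pointed stacks $K(H,V,n)=K(V,n)/H$, where
$H$ is an affine group scheme of finite type, $V$ is a finite-dimensional
representation of $H$, and $n\geq1$. Taking $V=0$ gives $BH$.

\begin{df}[{\cite[\S\S3.1, 3.3]{T1}}]
\emph{A map $f$ of pointed connected stacks is a \emph{$P$-equivalence} if
$\Map_{*}(f,K)$ is an equivalence for all $K\in\mathcal{K}$. A pointed connected
stack $X$ is \emph{$P$-local} if $\Map_{*}(f,X)$ is an equivalence for all such
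$f$. It is a \emph{schematic homotopy type} if in addition $\Omega X$ is affine.
A \emph{schematization} is a universal pointed map to a schematic homotopy
type.}
\end{df}

Call a pointed connected stack \emph{almost unipotent} if $\pi_{1}$ is an affine
group scheme and $\pi_{n}$ is unipotent for $n\geq2$. The proofs of Lemmas
\ref{lim} and \ref{size} use only that $\pi_{1}$ is affine, so both lemmas hold
for almost unipotent stacks.

Each $K=K(H,V,n)$ is truncated, its values $K(R)$ are small, and they commute
with filtered colimits in $R$. For $BH$ this holds because $H$-torsors are
affine schemes of finite presentation \cite[8.8.2, 8.10.5, 11.2.6]{EGA}. The
general case follows, since the fibre of $K(R)\to BH(R)$ at a torsor $E$ is the
Eilenberg--MacLane space $K(V_{E},n)$, where $V_{E}$ is the projective
$R$-module obtained by twisting $V$.

\subsection{The twisted tower}

\begin{prop}\label{tower2}
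Let $F$ be a pointed connected stack such that $\Map_{*}(F,K)$ is small for all
$K\in\mathcal{K}$. There is a $P$-equivalence $F\to X$ with $X$ an almost
unipotent schematic homotopy type.
\end{prop}

\begin{pf}
Call a pointed stack $Y$ \emph{admissible} if $Y^{0}$ is an almost unipotent
schematic homotopy type. Each $K\in\mathcal{K}$ is admissible, because
$\Omega K(H,V,n)\simeq H\times K(V,n-1)$ as a stack. Admissible stacks are
stable under small products and fibre products, hence under small limits. This
follows from Lemmas \ref{formal}(2) and \ref{lim}, since neither $\Omega Y$ nor
the pointed maps from a connected stack distinguish $Y$ from $Y^{0}$.

Put $X_{0}=*$. Given $F\to X_{i}$ with $X_{i}$ connected and admissible,
consider all homotopy classes of commutative squares of pointed stacks
$$\begin{array}{ccc}
F&\longrightarrow&K^{\Delta^{m}}\\
\downarrow&&\downarrow\\
X_{i}&\longrightarrow&K^{\partial\Delta^{m}}
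\end{array}\qquad(K\in\mathcal{K},\ m\geq0).$$
They form a small set, by the hypothesis and Lemma \ref{size}. Let $X_{i+1}$ be
the base component of
$X_{i}\times_{\prod K^{\partial\Delta^{m}}}\prod K^{\Delta^{m}}$, the products
being indexed by these squares. It is admissible, and it receives $F$ because
$F$ is connected. Each square acquires a diagonal over $X_{i+1}$. So the map
$$\colim\Map_{*}(X_{i},K)\longrightarrow\Map_{*}(F,K)$$
has the homotopy lifting property for all $\partial\Delta^{m}\subset\Delta^{m}$,
and is an equivalence.

The limit $X=\lim X_{i}$ is admissible, and it is connected by Lemma
\ref{lim}(3). It remains to see that $\colim\Map(X_{i},K)\simeq\Map(X,K)$; the
pointed version follows on taking fibres over $K(k)$. First take a tower of
affine stacks $Y_{i}=\Spec A_{i}$, presented by cofibrations between small
cofibrant algebras, and put $A=\colim A_{i}$. By (\ref{pres}),
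$$\Map(\lim Y_{i},K)=\lim_{[m]}K(A^{m})=\lim_{[m]}\colim_{i}K(A_{i}^{m})
=\colim_{i}\Map(Y_{i},K).$$
The last step holds because totalizations of uniformly truncated spaces commute
with filtered colimits. Apply this to the towers $Y_{i}=(\Omega X_{i})^{m}$.
Then pass to the bar constructions, commuting the totalization with the colimit
once more.
\end{pf}

\subsection{Characterization and existence}

\begin{prop}\label{white2}
A $P$-equivalence $f:F\to X$ of almost unipotent stacks is an equivalence.
\end{prop}

\begin{pf}
We have $\Map_{*}(F,BH)=\Hom(\pi_{1}F,H)$ for every $H$ of finite type, and
likewise for $X$. So $f$ identifies the two fundamental groups with one affine
group scheme $G$. Let $\widetilde{F}\to\widetilde{X}$ be the induced map on the
fibres over $BG$, which are simply connected and unipotent. The cofibre
$C=\widetilde{X}/\widetilde{F}$ is a pointed stack with a $G$-action.

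Suppose $f$ is not an equivalence. Let $\pi_{n}Z$ be the first nontrivial
homotopy sheaf of the fibre $Z$ of $\widetilde{F}\to\widetilde{X}$. Then
$n\geq1$, and $\pi_{n}Z$ is unipotent by Lemma \ref{lim}(2). By (H), $C$ is
$n$-connected and $M:=\pi_{n+1}C\simeq\pi_{n}Z$. By Lemma \ref{char}, the
$G$-subrepresentation $\Hom(M,\Ga)$ of $\OO(M)$ is nonzero. Choose a nonzero
finite-dimensional subrepresentation of it, with dual $V$. Evaluation gives a
nonzero equivariant homomorphism $M\to V$. By (\ref{EM}), applied in stacks over
$BG$, it comes from an equivariant pointed map $c:C\to K(V,n+1)$, which is not
null.

Put $H=GL(V)$ and $K=K(H,V,n+1)$, and let $\rho:X\to BG\to BH$ be the natural
map. After dividing by $G$, the map $c$ becomes a lift of $\rho$ to $K$,
together with a homotopy over $BH$ from its restriction to $F$ to the zero lift.
Such data form a fibre of
$$\Map_{*}(X,K)\longrightarrow\Map_{*}(F,K)\times_{\Map_{*}(F,BH)}\Map_{*}(X,BH).$$
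This map is an equivalence because $f$ is a $P$-equivalence. So the fibre is
contractible and $c$ is null, a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{sch}]
Proposition \ref{tower2} provides a $P$-equivalence $F\to X$ in each of the
following three cases.

If $F$ is almost unipotent, the smallness hypothesis holds by Lemma \ref{size}.
The map is an equivalence by Proposition \ref{white2}, so $F$ is a schematic
homotopy type.

If $F$ is a schematic homotopy type, then $\Omega F\in\mathcal{C}$ by
(\ref{pres}), hence $F\in\mathcal{C}$ and the hypothesis holds. A
$P$-equivalence between $P$-local stacks is an equivalence, so $F$ is almost
unipotent. This proves (1).

If $F$ is the constant stack on a small pointed connected simplicial set, then
again $F\in\mathcal{C}$. Since schematic homotopy types are $P$-local, $F\to X$
is universal among pointed maps to them. This proves (2).
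\end{pf}

\end{document}
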